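\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dist}{\operatorname{dist}}

\title{The radii at which leaf-wise intersection points persist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which circle subbundles of a negative line bundle carry a leaf-wise intersection point of every compactly supported Hamiltonian. Venkatesh found one such radius in monotone line bundles with non-zero symplectic cohomology, and conjectured that there is no other. Over a toric base we prove that the conjecture is true for the blow-up of $\CC^{n+1}$ and false in all other cases, where every larger radius has the same property. In the opposite direction, we construct Hamiltonians without leaf-wise intersection points over an arbitrary projective base. Together these results determine the set of radii for all $\OO(-k)\to\CP^n$ and, with one family of exceptions, for all monotone negative line bundles over products of Grassmannians and quadrics. Existence comes from a finiteness property of symplectic cohomology over the integers. Non-existence comes from concentrating the curvature along a divisor.
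\end{abstract}

\tableofcontents

\section{Introduction}

Leaf-wise intersection points go back to Moser \cite{moser}. A hypersurface $\Sigma$ in a symplectic manifold is foliated by its characteristics, and $x\in\Sigma$ is a \emph{leaf-wise intersection point} of a Hamiltonian $F$ if the time-one map of $F$ sends $x$ to a point of the characteristic through $x$. Moser produced such points for small perturbations. Albers-Frauenfelder \cite{af} showed that, in exact symplectic manifolds, non-vanishing Rabinowitz Floer homology forces them to exist for Hamiltonians of any size. Venkatesh \cite{v} obtained results of the same kind in negative line bundles, where the size of the hypersurface turns out to matter.

Let $(B,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $\pp:E\to B$ be a Hermitian line bundle with $c_1^E=-k[\omega]$, $k>0$. Let $\mu:E\to[0,\infty)$ be $\pi$ times the squared norm. Let $\alpha$ be a connection form with integral one over each circle fiber and $d\alpha=k\,\pp^*\omega$. We equip $E$ with the symplectic form
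\[
\Omega=\pp^*\omega+d(\mu\alpha).
\]
The circle subbundle $\Sigma_s=\{\mu=s\}$ bounds fiber disks of area $s$, and its characteristics are the circle fibers. Our object of study is
\[
\Rad(E)=\{s>0\mid\text{every compactly supported Hamiltonian has a leaf-wise intersection point on }\Sigma_s\}.
\]
We call $E$ \emph{monotone} if $c_1^{TB}=c[\omega]$ with $c>k$, and we then write
\[
\kappa=c-k,\qquad s_0=1/\kappa.
\]
In the notation of \cite{v} the area variable is $k\pi r^2$, so $\Sigma_{s_0}$ is the subbundle of radius $1/\sqrt{k\kappa\pi}$. The main theorem of \cite{v} states that $s_0\in\Rad(E)$ if $E$ is monotone and has non-zero symplectic cohomology. The introduction of that paper conjectures that $\Rad(E)=\{s_0\}$. Our first result extends the theorem from one radius to a half-line.

\begin{theorem}\label{thm:large}
Let $E\to B$ be a monotone negative line bundle. Then $[s_0,\infty)\subset\Rad(E)$ in each of the following cases.
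\begin{enumerate}
\item[(a)] With the Novikov variable set to $1$, quantum multiplication by $\pp^*c_1^E$ on $H^*(E;\CC)$ has a non-zero eigenvalue that is not a unit in the ring of algebraic integers.
\item[(b)] The symplectic cohomology of $E$ over $\CC$ is non-zero, and $c_1^E$ is divisible by an integer greater than one.
\item[(c)] The base $B$ is toric, and $E$ is not $\OO(-1)\to\CP^n$.
\end{enumerate}
\end{theorem}

The vanishing of a Floer invariant does not by itself produce a Hamiltonian without leaf-wise intersection points. We construct such Hamiltonians directly, and in many cases they exist at precisely the remaining radii.

\begin{theorem}\label{thm:exact}
Let $B$ be a product of complex Grassmannians and smooth quadrics, and let $E\to B$ be a monotone negative line bundle. Then $s_0$ is the smallest element of $\Rad(E)$, and
\[
\Rad(E)=[s_0,\infty)
\]
except possibly when $E$ is $\OO(-1)$ over a single Grassmannian. For $E=\OO(-k)\to\CP^n$, with lines of area one and arbitrary $k,n\geq1$,
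\[
\Rad(E)=\begin{cases}
\{1/n\}& k=1,\\
[1/(n+1-k),\infty)&2\le k\le n,\\
\varnothing&k\ge n+1.
\end{cases}
\]
\end{theorem}

\begin{corollary}
A monotone negative line bundle over a toric base satisfies $\Rad(E)=\{s_0\}$ if and only if it is $\OO(-1)\to\CP^n$.
\end{corollary}

\begin{example}
The smallest counterexamples to the conjecture given by Theorem \ref{thm:exact} are $\OO(-2)\to\CP^2$ and $\OO(-1,-1)\to\CP^1\times\CP^1$. Both have $\Rad(E)=[1,\infty)$.
\end{example}

\begin{remark}
Albers-Kang \cite{ak} computed the Rabinowitz Floer homology of the circle subbundles of $\OO(-k)\to\CP^n$ over $\ZZ$. For $2\le k\le n$ they found that it stays non-zero above the critical radius, although it vanishes there over every field. Their computation is the closest precedent for Theorem \ref{thm:large}. Comparing it with Theorem \ref{thm:exact} shows that, for these bundles, integral Rabinowitz Floer homology is the only obstruction to removing all leaf-wise intersection points. Continuous families of rigid sets have also been obtained by bulk deformation \cite{fooo} and by $p$-adic valuations \cite{sun}.
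\end{remark}

A version of the construction needs neither monotonicity nor symmetry.

\begin{theorem}\label{thm:general}
Let $(B,\omega)$ be a closed K\"ahler manifold of complex dimension $n$. Suppose that $[\omega]=c_1^P$ for a globally generated line bundle $P$, and let $E=P^{-k}$. Then $s\notin\Rad(E)$ whenever
\[
s(n+1-k)<1.
\]
If $\int_B\omega^n\ge2$, it suffices that $s(n-k)<1$. In particular, $\Rad(E)$ is empty for $k\geq n+1$.
\end{theorem}

By Theorem \ref{thm:exact}, the first bound is sharp for projective spaces and the second is sharp for quadrics.

\begin{remark}
These results fall short of computing $\Rad(E)$ for every monotone $E$. We do not know whether $\Rad(E)\cap(0,s_0)$ is always empty, even for toric bases. We also leave the range $s>s_0$ undecided for $\OO(-1)$ over a Grassmannian that is neither a projective space nor a quadric.
\end{remark}

\subsection{Outline of paper}
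Section \ref{sec:floer} shows that the absence of leaf-wise intersection points makes symplectic cohomology finitely generated. Section \ref{sec:thm1} finds eigenvalues that contradict this and proves Theorem \ref{thm:large}. Section \ref{sec:forms} contains the basic construction of Hamiltonians without leaf-wise intersection points. It is applied to Theorem \ref{thm:exact} in Section \ref{sec:thm2} and to Theorem \ref{thm:general} in Section \ref{sec:other}.

\section{Floer theory and symplectic cohomology}\label{sec:floer}

In this section $E$ is monotone, so that $c_1^{TE}=\kappa[\Omega]$. We define Hamiltonian vector fields by $dH=\Omega(-,X_H)$. The flow of $\mu$ is then the rotation $r_t$ of the fibers through the angle $2\pi t$.

Let $\Gamma$ be the image of $\pi_2(E)$ in $H_2(E;\ZZ)$. Let $\Lambda=\ZZ[\Gamma]$, where the element $q^A$ corresponding to $A\in\Gamma$ has degree $2c_1^{TE}(A)$. The degree-zero part $\Lambda^0$ is the group ring of a finitely generated abelian group, so it is Noetherian.

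We use non-degenerate Hamiltonians $H$ that equal $a(t)\mu+a_0(t)$ outside a compact set and have non-integral \emph{slope} $\int_0^1a\,dt$. The time-dependence of $a$ can be removed by composing with a contractible loop of rotations. The Floer complex $CF^*(H)$ is generated over $\ZZ$ by the contractible one-periodic orbits $x$ together with a homology class of capping disk $\tilde x$. Their action and degree are
\[
\mathcal A_H(\tilde x)=-\int\tilde x^*\Omega+\int_0^1H_t(x(t))\,dt,\qquad|\tilde x|=n+1-\mu_{CZ}(\tilde x).
\]
By monotonicity, the \emph{normalized action} $\mathcal A_H(\tilde x)-\frac{s_0}2|\tilde x|$ does not depend on the capping, and each $CF^j(H)$ is a free $\Lambda^0$-module of finite rank. The differential does not decrease action, and neither does the continuation map of a monotone homotopy from $H$ to $H'\ge H$. Such a continuation map is a quasi-isomorphism if the slopes agree. Symplectic cohomology $SH^*(E)$ is the direct limit of the groups $HF^*(H)$ along any increasing sequence whose slopes tend to infinity.

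Write $e=\pp^*c_1^E\in QH^2(E)$, where $QH^*(E)=H^*(E;\Lambda)$.

\begin{theorem}[Ritter {\cite[Theorem 1 and \S1.3]{ritter}}]\label{thm:ritter}
There is an isomorphism of graded $\Lambda$-modules
\[
SH^*(E)\cong QH^*(E)[e^{-1}].
\]
\end{theorem}

Ritter uses the loop $r_t$ to identify the Floer cohomology of slope $N+\frac12$ with $QH^{*+2N}(E)$, and each continuation map with multiplication by $e$. He states the conclusion over a Novikov field, where the localization is a quotient. The identifications count curves in each homology class separately and with integer signs, so they hold over $\Lambda$.

\subsection{Leaf-wise intersections and finite generation}

We prove the following Proposition. Its second assertion recovers the main theorem of \cite{v}.

\begin{proposition}\label{prop:finite}
Suppose that $s\ge s_0$ and $s\notin\Rad(E)$. Then $SH^j(E)$ is a finitely generated $\Lambda^0$-module for each $j$. If $s=s_0$, then $SH^*(E)=0$.
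\end{proposition}

We encode leaf-wise intersection points as periodic orbits in the manner of \cite{af,kang,v}. Let $F$ be a compactly supported Hamiltonian with no leaf-wise intersection point on $\Sigma_s$, and let $\phi$ be its time-one map. Assume that $F$ is supported in the time interval $(\frac12,1)$. By compactness, there is $\delta\in(0,s)$ such that $F$ has no leaf-wise intersection point on $\Sigma_{s'}$ for $|s'-s|\le\delta$, and this persists under small perturbations of $F$. We may therefore assume that the fixed points of $\phi\circ r_{1/2}$ are non-degenerate. They lie in a compact set, so there are finitely many.

Let $\varrho\ge0$ be supported in $(0,\frac12)$ with integral one. Let $h:\RR\to\RR$ be smooth, convex, and equal to $\max(0,-)$ outside $(-\frac\delta2,\frac\delta2)$. For $N\in\ZZ_{\ge0}$ and $|\tau-s|<\frac\delta2$, define
\[
H_{N,\tau}=\varrho(t)\left(\tfrac12\mu+Nh(\mu-\tau)\right)+F,\qquad
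K_{N,\tau}=\varrho(t)\left(\tfrac12\mu+N(\mu-\tau)\right)+F.
\]
For $N=0$ both equal $H_0=\frac12\varrho\mu+F$. Call an orbit \emph{inner} if it starts in $\{\mu<s-\delta\}$ and \emph{outer} if it starts in $\{\mu>s+\delta\}$.

\begin{lemma}\label{lem:orbits}
The contractible one-periodic orbits of $H_{N,\tau}$ and of $K_{N,\tau}$ are non-degenerate and have the same starting points as those of $H_0$. Each is inner or outer. The inner orbits of $H_{N,\tau}$ are those of $H_0$, with the same actions and degrees. For the outer orbits of $H_{N,\tau}$, and for all orbits of $K_{N,\tau}$, the normalized action exceeds that for $H_0$ by $N(s_0-\tau)$.
\end{lemma}

\begin{proof}
Each of the time-one maps rotates the circle fibers and then applies $\phi$. A fixed point with $|\mu-s|\le\delta$ would thus give a leaf-wise intersection point. Away from this region the rotation is $r_{1/2}$, which proves the first two assertions, since the circle fibers are contractible in $E$. Near the graph of an inner orbit we have $H_{N,\tau}=H_0$.

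In the remaining cases, the orbit starting at $x$ makes $N$ more turns around the fiber through $x$ than the orbit of $H_0$ does. Add $N$ fiber disks to the capping. The area grows by $N\mu(x)$ and the integral of the Hamiltonian grows by $N(\mu(x)-\tau)$, so the action changes by $-N\tau$. The linearized rotation has Maslov index one, so the degree changes by $-2N$.
\end{proof}

We will use continuation maps between Hamiltonians $H_{N,\tau}\le H_{N',\tau'}$, defined by the linear homotopy. This homotopy is stationary near the inner orbits. A solution connecting two generators of equal action has zero energy, so it is stationary, and the stationary solution at an inner orbit is regular. Hence
\begin{equation}\label{eq:triangular}
\text{each inner generator maps to $\pm$ itself plus generators of strictly larger action.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
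Fix $j$, and consider all complexes only in degrees $j-1$, $j$ and $j+1$. Choose $C$ so that the inner generators have action in $(-C,C)$.

Let $\tau=s+\frac\delta4>s_0$. By Lemma \ref{lem:orbits}, the actions of the outer generators of $H_{N,\tau}$ tend to $-\infty$ with $N$. For large $N$, the subcomplex $\mathcal I_N\subset CF^*(H_{N,\tau})$ of action greater than $-C$ is therefore spanned by the inner generators. By \eqref{eq:triangular}, the continuation maps $\mathcal I_N\to\mathcal I_{N+1}$ are isomorphisms.

A class in $SH^j(E)$ is represented by a cocycle of some $H_{N_0,\tau}$. The actions of its images under continuation are bounded below, so these images lie in $\mathcal I_N$ for large $N$. Thus $SH^j(E)$ is a quotient of $\varinjlim H^j(\mathcal I_N)$. This limit is isomorphic to a single $H^j(\mathcal I_N)$, which is finitely generated because $\Lambda^0$ is Noetherian.

Now suppose that $s=s_0$, and let $\tau'=s-\frac\delta4<s_0$. For large $N$, the outer generators of $H_{N,\tau'}$ and all generators of $K_{N,\tau'}$ have action greater than $C$. Let $\mathcal I_N'$ be the quotient of $CF^*(H_{N,\tau'})$ by the subcomplex of action greater than $C$. Since $H_{N,\tau}\le H_{N,\tau'}$, there is a map
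\[
\mathcal I_N\longrightarrow CF^*(H_{N,\tau'})\longrightarrow\mathcal I_N',
\]
and it is an isomorphism by \eqref{eq:triangular}. On the other hand, $K_{N,\tau'}\le H_{N,\tau'}$ and the two slopes agree. Every class in $HF^j(H_{N,\tau'})$ therefore has a representative of action greater than $C$, and maps to zero in $H^j(\mathcal I_N')$. It follows that $H^j(\mathcal I_N)=0$, and so $SH^j(E)=0$.
\end{proof}

\subsection{Consequences for eigenvalues}

A character $\bb:\Gamma\to\CC^*$ gives a product $\star_\bb$ on $H^*(E;\CC)$ by the substitution $q^A\mapsto\bb(A)$. For the trivial character we write $\star$. The operator $e\,\star$ preserves the integral lattice, so its eigenvalues are algebraic integers.

\begin{corollary}\label{cor:criterion}
We have $[s_0,\infty)\subset\Rad(E)$ under either of the following conditions.
\begin{enumerate}
\item[(i)] The operator $e\,\star$ has a non-zero eigenvalue that is not a unit.
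\item[(ii)] There are a convergent sequence of characters $\bb_i$ and non-zero eigenvalues $\lambda_i$ of $e\,\star_{\bb_i}$ with $\lambda_i\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Either condition implies that $e$ is not nilpotent, so there is $A\in\Gamma$ with $d=c_1^{TE}(A)>0$. The element $\xi=q^{-A}e^d$ has degree zero. Suppose that some $s\ge s_0$ is not in $\Rad(E)$. By Proposition \ref{prop:finite} and Theorem \ref{thm:ritter}, the powers of $\xi^{-1}$ span a finitely generated $\Lambda^0$-module. Hence $\xi^{-1}$ satisfies a monic equation over $\Lambda^0$. Clearing denominators gives a relation
\[
e^M(1+a_1\xi+\dots+a_m\xi^m)=0\quad\text{in }QH^*(E),\qquad a_1,\dots,a_m\in\Lambda^0.
\]
For any character $\bb$ and any non-zero eigenvalue $\lambda$ of $e\,\star_\bb$, the number $\zeta=\lambda^d/\bb(A)$ then satisfies
\[
1+\bb(a_1)\zeta+\dots+\bb(a_m)\zeta^m=0.
\]
For trivial $\bb$ this makes $1/\lambda$ an algebraic integer, which rules out (i). Passing to the limit in the same equation rules out (ii).
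\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:thm1}

\subsection{Eigenvalues from Lagrangians}

Let $(X,\omega_X)$ be a simply connected monotone symplectic manifold, closed or convex at infinity, and let $L\subset X$ be a monotone Lagrangian torus with a spin structure. Write $\mm$ for the Maslov class. For $\beta\in H_2(X,L)$ with $\mm(\beta)=2$, let $n_\beta$ be the signed count of holomorphic disks in class $\beta$ through a generic point of $L$. For a character $\rho:H_2(X,L)\to\CC^*$, put
\[
W_L(\rho)=\sum_\beta n_\beta\,\rho(\beta).
\]
Call $\rho$ \emph{critical} if $\sum n_\beta\rho(\beta)\partial\beta=0$ in $H_1(L;\CC)$. We use the following standard fact.

\begin{theorem}[\cite{auroux,bc,rs}]\label{thm:aks}
If $\rho$ is critical, then $W_L(\rho)$ is an eigenvalue of $c_1^{TX}\star_\bb$, where $\bb$ is the pull-back of $\rho$ to $H_2(X)$.
\end{theorem}

Indeed, the Floer cohomology of $L$ with weights $\rho$ is non-zero, and $c_1^{TX}$ acts on it by the scalar $W_L(\rho)$. See \cite{cho} for weights that are non-trivial on $H_2(X)$.

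We now lift tori from $B$ to $E$, as was done for toric bases in \cite{rs}.

\begin{lemma}\label{lem:lift}
Let $E\to B$ be monotone, with $B$ simply connected. Let $L\subset B$ be a monotone Lagrangian torus, and let $\rho$ be a critical character with $W_L(\rho)\neq0$. Let $\bb$ be its pull-back to $H_2(B)=\Gamma$. Then, for any branch of the power,
\[
\lambda=\left(-\tfrac kc\,W_L(\rho)\right)^{c/\kappa}
\]
is an eigenvalue of $e\,\star_\bb$.
\end{lemma}

\begin{proof}
The bundle $E$ is trivial over $L$, so $\tilde L=\pp^{-1}(L)\cap\Sigma_{s_0}$ is a Lagrangian torus. A class in $H_2(E,\tilde L)$ is determined by its projection $\beta\in H_2(B,L)$ and its intersection number $m$ with the zero section. Its Maslov index is $\mm(\beta)+2m$, and its area is
\[
(1+ks_0)\,\omega(\beta)+ms_0=\tfrac{s_0}2(\mm(\beta)+2m).
\]
Thus $\tilde L$ is monotone. Let $\beta_0$ be the class of a fiber disk, and let $\tilde\beta$ be the lift of $\beta$ with $m=0$.

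Lift a regular almost complex structure on $B$ to the horizontal distribution, and use the standard one on the fibers. All holomorphic spheres then lie in the zero section, away from $\tilde L$. A holomorphic disk on $\tilde L$ consists of a holomorphic disk $u$ on $L$ and a holomorphic section of $u^*E$ whose boundary values lie in $\Sigma_{s_0}$. In Maslov index two there are two possibilities. Either $u$ is constant and the disk is a fiber disk, or $u$ has Maslov index two and the section has no zeros. In the second case the section exists and is unique up to rotation.

All these disks are regular, because the linearized operator is an extension of that of $u$ by a Riemann--Hilbert problem of rank one and Maslov index $2$ or $0$. Give $\tilde L$ the spin structure determined by that of $L$ and the generator of the rotation. The fiber disk then counts $+1$. A section without zeros trivializes the vertical problem compatibly with this framing, so the lift of $u$ has the same sign as $u$.

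For $y\in\CC^*$, define $\tilde\rho(\tilde\beta)=\rho(\beta)$ and $\tilde\rho(\beta_0)=y$. We have shown that $W_{\tilde L}(\tilde\rho)=y+W_L(\rho)$. Since $\rho$ is critical, $\sum n_\beta\rho(\beta)\beta$ is the image of a class $S\in H_2(B;\CC)$, and $c_1^{TB}(S)=W_L(\rho)$. Take
\[
y=e(S)=-\tfrac kc\,W_L(\rho).
\]
Then $y\beta_0+\sum n_\beta\rho(\beta)\tilde\beta$ has the same projection and intersection number as $S$, so it is the image of $S$ in $H_2(E,\tilde L;\CC)$. Its boundary vanishes, which means that $\tilde\rho$ is critical. Its critical value is $\frac\kappa cW_L(\rho)$. As $e=-\frac k\kappa c_1^{TE}$, Theorem \ref{thm:aks} shows that $y$ is an eigenvalue of multiplication by $e$ for the character $A\mapsto\bb(A)y^{e(A)}$.

By the grading, multiplying a character by $A\mapsto\exp(z\,c_1^{TE}(A))$ multiplies these eigenvalues by $\exp(z)$. The choice $z=\frac k\kappa\log y$ turns the character into $\bb$ and the eigenvalue into $y^{c/\kappa}$.
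\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Case (a) is Corollary \ref{cor:criterion}(i). In case (b), the operator $e\,\star$ has a non-zero eigenvalue $\lambda$ by Theorem \ref{thm:ritter}. If $e=me'$ with $e'$ integral and $m\geq2$, then $\lambda/m$ is an algebraic integer, so $\lambda$ is not a unit.

In case (c), let $w_1,\dots,w_l$ be the primitive normals to the facets of the moment polytope of $B$, and let $D_1,\dots,D_l$ be the toric divisors. Let $L$ be the monotone toric fiber. By \cite{co}, the group $H_2(B,L)$ has a basis $\beta_i$ with $\partial\beta_i=w_i$ such that
\[
W_L(\rho)=\rho_1+\dots+\rho_l,\qquad\rho_i=\rho(\beta_i).
\]
The critical characters are therefore the points with non-zero coordinates in
\[
H_2(B;\CC)=\Big\{\rho\in\CC^l\ \Big|\ \sum\rho_iw_i=0\Big\}.
\]
On this space $\rho_i$ is the pairing with $D_i$, and $W_L$ is the pairing with $c_1^{TB}$.

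If $B=\CP^n$, the trivial character is critical with value $n+1$. By Lemma \ref{lem:lift} and Theorem \ref{thm:ritter}, symplectic cohomology over $\CC$ is non-zero. Case (b) thus applies to every monotone $E\neq\OO(-1)$.

Suppose that $B\neq\CP^n$. We claim that no $[D_i]$ is a multiple of $c_1^{TB}$. Otherwise $D_i$ would meet every invariant curve, so every edge of the polytope would meet the $i$-th facet. The vertices off a given facet span a connected subgraph of the edge graph, so there would be only one such vertex. The polytope would be a simple pyramid, hence a simplex, contrary to assumption.

It follows that the hyperplane $\{W_L=0\}\subset H_2(B;\CC)$ lies in none of the hyperplanes $\{\rho_i=0\}$. So there is a critical character with value zero, and it is a limit of critical characters with non-zero values. Lemma \ref{lem:lift} now verifies condition (ii) of Corollary \ref{cor:criterion}.
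\end{proof}

\section{Auxiliary symplectic forms and a proof sketch}\label{sec:forms}

In this section $(B,\omega)$ is K\"ahler, $E$ need not be monotone, and $s>0$ is fixed. We remove leaf-wise intersection points in two steps.
\begin{enumerate}
\item We push the curvature of $E$ into a thin neighborhood of a divisor. Away from the divisor $E$ becomes a product with $\CC$, and the circle fibers can be displaced in the second factor. The points of $\Sigma_s$ that return to $\Sigma_s$ lie near the divisor and barely move in the base.
\item We move these remaining points by a Hamiltonian diffeomorphism of the reduced space $\Sigma_s/S^1$. To find one, we concentrate the symplectic form along further divisors so that the reduced space acquires a cyclic symmetry. This uses up part of the K\"ahler class, which is the source of the upper bounds on $s$.
\end{enumerate}
The first step is a form of McDuff's method of probes \cite{mcduff}, and the concentration is K\"ahler inflation. Displacement of neighborhoods of divisors appears, in a stable form, in the work of McLean \cite{mclean}. The Floer theory of such neighborhoods up to the monotone size is studied in \cite{bsv}.

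\subsection{Changing the curvature}

A \emph{model} for $E$ consists of a K\"ahler form $\sigma$ cohomologous to $\omega$ and a connection form $\alpha$ with $d\alpha=\pp^*\Theta$, where $\Theta$ is a semipositive $(1,1)$-form. The form $\pp^*\sigma+d(\mu\alpha)$ is symplectic, $\mu$ generates the rotation, and the reduced form at level $s$ is
\[
\sigma_s=\sigma+s\Theta.
\]
Our original $\Omega$ comes from a model.

\begin{lemma}\label{lem:models}
Any two models are related by an $S^1$-equivariant symplectomorphism of $E$ preserving $\mu$. In any model, each $g\in\Ham(B,\sigma_s)$ is induced by a compactly supported Hamiltonian diffeomorphism $\tilde g$ of $E$ that preserves $\Sigma_s$.
\end{lemma}

\begin{proof}
The linear path between two models consists of models. The derivative of the symplectic form along it has a primitive $\pp^*\gamma+\mu\,\pp^*\gamma'$, where $\gamma$ and $\gamma'$ are one-forms on $B$. This primitive is invariant and vanishes on the generator of the rotation. The Moser vector field is therefore invariant and tangent to the compact level sets of $\mu$, so it is complete. For the second claim, pull back a Hamiltonian generating $g$ and multiply it by a compactly supported function of $\mu$ that equals one near $s$.
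\end{proof}

We may thus compute $\Rad(E)$ in any model.

\subsection{Concentration along divisors}\label{subsec:data}

Let $P_1,\dots,P_N$ be holomorphic Hermitian line bundles on $B$ with semipositive Chern forms $\theta_j$, and let $f_j$ be a non-zero holomorphic section of $P_j$. Let $I\subset\{1,\dots,N\}$, and assume that
\begin{equation}\label{eq:class}
E=\bigotimes_{j\in I}P_j^{-1},\qquad[\omega]-s\sum_{j\notin I}[\theta_j]\ \text{ is a K\"ahler class.}
\end{equation}
Fix a small $\epsilon>0$ and a K\"ahler form $\omega'$ in the class $[\omega]-s\sum_{j\notin I}[\theta_j]-\epsilon\sum_j[\theta_j]$. Put $u_j=\log|f_j|^2$ and $d^c=\frac i{4\pi}(\bar\partial-\partial)$, so that $dd^cu_j=-\theta_j$ where $f_j\neq0$.

Fix a smooth non-decreasing function $\eta$ that equals $0$ on $[-\infty,-2]$ and $1$ on $[-1,\infty)$. For $R\geq1$, define
\[
\Theta_j^R=\theta_j+d\big(\eta(u_j/R)\,d^cu_j\big)=\big(1-\eta(u_j/R)\big)\theta_j+R^{-1}\eta'(u_j/R)\,du_j\wedge d^cu_j.
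\]
This form is smooth and semipositive, and it vanishes where $u_j\ge-R$. We use the model
\[
\sigma=\omega'+\epsilon\sum_j\Theta_j^R+s\sum_{j\notin I}\Theta_j^{3R},\qquad
\alpha=d^c\log\mu+\sum_{j\in I}\pp^*\big(\eta(u_j/3R)\,d^cu_j\big),
\]
whose curvature is $\Theta=\sum_{j\in I}\Theta_j^{3R}$. Its reduced form treats all the sections alike:
\begin{equation}\label{eq:reduced}
\sigma_s=\omega'+(s+\epsilon)\sum_j\theta_j+d\Big(\sum_j\ell(u_j)\,d^cu_j\Big),\qquad
\ell(u)=\epsilon\,\eta(u/R)+s\,\eta(u/3R).
\end{equation}
Define smooth functions $v_j=\eta(u_j/R)$ on $B$. Note that $v_j<1$ implies $u_j<-R$.

From now on $C$ denotes constants independent of $R$, and norms and distances refer to the K\"ahler metric of $\sigma_s$. We have
\[
\sigma_s\ge\omega'+\sum_j\ell'(u_j)\,du_j\wedge d^cu_j,\qquad0\le\ell'\le C/R.
\]
In particular $\ell'(u_j)|du_j|^2\le4\pi$, and so
\begin{equation}\label{eq:small}
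|\ell'(u_j)\,d^cu_j|\le CR^{-1/2},\qquad|dv_j|\le CR^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:tube}
There is a constant $C$ with the following property. If $s\in\Rad(E)$, then for every $R\geq 1$ and every $g\in\Ham(B,\sigma_s)$ there are points $p,p'\in B$ with
\[
g(p')=p,\qquad\dist(p,p')\le CR^{-1/2},\qquad\min_{j\in I}v_j(p)<\tfrac12.
\]
\end{proposition}

\begin{proof}
Let $U=\{u_j>-3R\text{ for all }j\in I\}$. The product $f=\prod_{j\in I}f_j$ is a fiberwise linear holomorphic function on $E$, and over $U$ we have $\alpha=d^c\log|f|^2=\frac1{2\pi}d\arg f$. The coordinate $z=\sqrt{\mu/\pi}\,f/|f|$ therefore identifies $E|_U$ with the symplectic product $(U,\sigma)\times\CC$, in such a way that $\mu=\pi|z|^2$. Moreover $\sigma=\sigma_s$ on $U$.

Fix a compactly supported $Q:\CC\to\RR$ whose time-one map displaces the circle $\{\pi|z|^2=s\}$. Fix a smooth $\chi_0:[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. The function $\chi=\prod_{j\in I}\chi_0(v_j)$ has compact support in $U$, and $|d\chi|\le CR^{-1/2}$ by \eqref{eq:small}. Let $\psi$ be the time-one map of $\chi(p)Q(z)$, extended by the identity to $E$. Both factors are conserved, so
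\[
\psi(p,z)=\big(\phi_\chi^{Q(z)}(p),\ \phi_Q^{\chi(p)}(z)\big),
\]
where $\phi_\chi^t$ and $\phi_Q^t$ denote the Hamiltonian flows. Hence $\psi$ moves projections to $B$ by at most $\max|Q|\cdot\max|d\chi|\le CR^{-1/2}$. Also, $\psi$ sends every point of $\Sigma_s$ lying over $\{\chi=1\}$ off $\Sigma_s$.

Let $x\in\Sigma_s$ be a leaf-wise intersection point of $\tilde g\circ\psi$. Then $\psi(x)\in\Sigma_s$, and the points $p=\pp(x)$ and $p'=\pp(\psi(x))$ satisfy $g(p')=p$. Since $\chi(p)<1$, we have $v_j(p)<\frac12$ for some $j\in I$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:thm2}

\subsection{Radii below the critical one}

\begin{proposition}\label{prop:symmetric}
In the setting of Subsection \ref{subsec:data}, suppose that $B$ is simply connected and that a compact connected Lie group $G$ acts holomorphically on $B$. Suppose that some $g\in G$ permutes the functions $u_1,\dots,u_N$ and has no fixed point on $\{f_j=0\}$ for any $j\in I$. Then $s\notin\Rad(E)$.
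\end{proposition}

\begin{proof}
Choose $\omega'$ to be $G$-invariant. Then $g$ preserves $\sigma_s$, by \eqref{eq:reduced}. Let $\bar\sigma$ be the average of $\sigma_s$ over $G$. It is a K\"ahler form, and $g\in\Ham(B,\bar\sigma)$ because $G$ is connected and $B$ is simply connected. Moser's argument, applied to a $g$-invariant primitive of $\sigma_s-\bar\sigma$, identifies the two forms by a diffeomorphism commuting with $g$. So $g\in\Ham(B,\sigma_s)$.

If $s\in\Rad(E)$, apply Proposition \ref{prop:tube} and let $R\to\infty$. Since $\sigma_s\ge\omega'$, a subsequence of the points $p$ and $p'$ has a common limit. This limit is a fixed point of $g$ at which some $f_j$ with $j\in I$ vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $X$ be a Grassmannian or a quadric of complex dimension at least three, and write $c_1^{TX}=m\,c_1^{\OO(1)}$. There are $m$ sections of $\OO(1)$ and an element $g$ of a compact connected group acting on $X$ such that $g$ permutes the norms of the sections, and no section vanishes at a fixed point of $g$.
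\end{lemma}

\begin{proof}
For the Grassmannian of $r$-planes in $\CC^m$, take the Pl\"ucker coordinates indexed by the $m$ cyclic intervals of length $r$, and let $g\in U(m)$ be the cyclic shift (compare \cite{karp}). A fixed plane is spanned by vectors $(1,\zeta,\dots,\zeta^{m-1})$ for $r$ distinct $m$-th roots of unity $\zeta$. Up to roots of unity, each of the chosen coordinates is then a non-zero Vandermonde determinant.

For the quadric $\{z_1^2+\dots+z_{m+2}^2=0\}$, take the sections $z_1,\dots,z_m$. Let $g\in SO(m+2)$ act on these by a signed cyclic permutation of determinant $-1$, fix $z_{m+1}$, and negate $z_{m+2}$. If one of the sections vanishes at a fixed point, then all of them do. The point is then one of $[0:\dots:0:1:\pm i]$, but $g$ exchanges these two points.
\end{proof}

\subsection{Large radii in the blow-up}

\begin{proposition}\label{prop:blowup}
If $E=\OO(-1)\to\CP^n$ and $s>1/n$, then $s\notin\Rad(E)$.
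\end{proposition}

\begin{proof}
Identify the complement of the zero section with $\{z\in\CC^{n+1}\mid\pi|z|^2>1\}$, so that $\mu=\pi|z|^2-1$. Write $z=(z_0,z')$ and $a=\frac{1+s}{n+1}$. The hypothesis says that $na>1$. Choose $\chi$ with compact support in $(1,\infty)$ and $\chi(na)=1$. Choose a compactly supported $Q:\CC\to\RR$ whose time-one map displaces $\{\pi|z_0|^2=a\}$. The Hamiltonian $\chi(\pi|z'|^2)Q(z_0)$ has compact support away from the zero section, and its time-one map $\psi$ preserves $|z_1|,\dots,|z_n|$.

Let $g$ be the cyclic shift of coordinates on the reduced space $\CP^n$, and suppose that $z\in\Sigma_s$ is a leaf-wise intersection point of $\tilde g\circ\psi$. Then $\psi(z)\in\Sigma_s$, so $z$ and $\psi(z)$ also have the same value of $|z_0|$. The equation $g[\psi(z)]=[z]$ now forces $\pi|z_j|^2=a$ for all $j$. But at such a point $\chi=1$, and $\psi$ changes $|z_0|$.
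\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $B=X_1\times\dots\times X_l$, where the factors are as in Lemma \ref{lem:cyclic} and have indices $m_1,\dots,m_l$. Then $E=\OO(-k_1,\dots,-k_l)$ with $k_a=km_a/c<m_a$.

We first show that $\Rad(E)\cap(0,s_0)$ is empty. Pull back all the sections of Lemma \ref{lem:cyclic} to $B$, and let $I$ consist of $k_a$ sections from the $a$-th factor for each $a$. The class in \eqref{eq:class} is $(1-s\kappa)[\omega]$, which is K\"ahler for $s<s_0$. Proposition \ref{prop:symmetric} applies to the product of the elements $g$.

Next, each factor contains a monotone torus $L_a$ with a critical character that is trivial on $H_2(X_a)$ and has positive value. For a Grassmannian, take the monotone Gelfand--Cetlin torus. By \cite{nnu}, its potential is the sum of the monomials given by the facet normals of the Gelfand--Cetlin polytope. On positive real characters of $H_1(L_a)$ this function is positive and proper, so it has a minimum. For the quadric of dimension $m$, Kim \cite{kim} computed the potential of the monotone Gelfand--Zeitlin torus. In suitable coordinates it is
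\[
y_1+\dots+y_{m-1}+\frac{(1+x)^2}{x\,y_1\cdots y_{m-1}},
\]
which has the critical value $m\,4^{1/m}$.

The potential of $L=\prod L_a$ is the sum of the potentials of the factors, so it too has a positive critical value. By Lemma \ref{lem:lift} and Theorem \ref{thm:ritter}, the symplectic cohomology of $E$ is non-zero, also over $\CC$. Hence $s_0\in\Rad(E)$ by Proposition \ref{prop:finite}.

For $s>s_0$ there are three cases.
\begin{itemize}
\item Suppose that $l\ge2$. Multiplying the character on the first factor by $\beta\mapsto t^{\mm(\beta)/2}$ keeps it critical and multiplies its value by $t$. As $t$ tends to a suitable negative number, $W_L$ tends to zero through non-zero values. Lemma \ref{lem:lift} and Corollary \ref{cor:criterion}(ii) apply.
\item Suppose that $l=1$ and $k_1\ge2$. Then Theorem \ref{thm:large}(b) applies.
\item Suppose that $E$ is $\OO(-1)$ over the quadric of dimension $m$. Lemma \ref{lem:lift} gives an eigenvalue with $\lambda^{m-1}=\pm4$, and Theorem \ref{thm:large}(a) applies.
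\end{itemize}
This proves the first assertion, and with it the formula for $\OO(-k)\to\CP^n$ when $2\le k\le n$. The case $k=1$ follows by adding Proposition \ref{prop:blowup}. The case $k\ge n+1$ is contained in Theorem \ref{thm:general}, which we prove next.
\end{proof}

\section{Other line bundles}\label{sec:other}

A general base has no symmetries, and we use monodromy in their place. Let $B$, $P$ and $E=P^{-k}$ be as in Theorem \ref{thm:general}. Fix $N\ge k$ with $s(N-k)<1$. In Subsection \ref{subsec:data}, take every $P_j$ to be $P$, with one fixed metric of positive Chern form $\theta$, and take $I=\{1,\dots,k\}$. Then \eqref{eq:class} holds.

Call $f=(f_1,\dots,f_N)\in H^0(P)^N$ \emph{transverse} if, at each point of $B$, the derivatives of those $f_j$ that vanish there are linearly independent. By Bertini's theorem the transverse tuples form a non-empty Zariski open set $\mathcal U$, which is therefore connected. So there is a smooth path $f^\tau$ in $\mathcal U$, $\tau\in[0,1]$, with
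\begin{equation}\label{eq:shift}
f_j^1=f_{j+1}^0\qquad(j\in\ZZ/N).
\end{equation}
The path gives functions $u_j^\tau$ and $v_j^\tau$. By \eqref{eq:reduced} it also gives a \emph{loop} of K\"ahler forms $\sigma_s^\tau$. We use the model defined by $f^0$.

\begin{proposition}\label{prop:monodromy}
For each $R$ there is an isotopy $g_\tau$ of $B$, starting at the identity, such that $g_1\in\Ham(B,\sigma_s^0)$ and
\[
\big|v_j^\tau(g_\tau(p))-v_j^0(p)\big|\le CR^{-1/2}\qquad\text{for all }j,\ \tau\text{ and }p.
\]
\end{proposition}

\begin{proof}
We first choose, independently of $R$, a smooth vector field $Z_\tau$ and smooth complex functions $a_j$ on $B\times[0,1]$ such that
\[
\partial_\tau f_j+\nabla_Zf_j=a_jf_j\qquad\text{for all }j,
\]
where $\nabla$ is the Chern connection. Near a given point, transversality lets us solve these equations with $a_j=0$ for the sections that vanish at the point. The other $a_j$ are then obtained by division. The equations are affine in $(Z,a_j)$, so a partition of unity gives a global solution.

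Let $\mathcal D=\partial_\tau+\mathcal L_Z$. Where $f_j\neq0$ we have $d^cu_j=\frac1{2\pi}\operatorname{Im}(\nabla f_j/f_j)$, and therefore
\[
\mathcal Du_j=2\operatorname{Re}a_j,\qquad\mathcal D(d^cu_j)=\tfrac1{2\pi}\,d\operatorname{Im}a_j-\iota_Z\theta=:\zeta_j.
\]
Both right-hand sides are smooth on all of $B$ and independent of $R$. Write \eqref{eq:reduced} as $\sigma_s^\tau=\omega''+d\nu^\tau$, with $\omega''=\omega'+N(s+\epsilon)\theta$ and $\nu^\tau=\sum_j\ell(u_j)d^cu_j$. Then $\mathcal D\sigma_s^\tau=d\gamma$, where
\[
\gamma=\iota_Z\omega''+\mathcal D\nu^\tau=\iota_Z\omega''+\sum_j\Big(2\operatorname{Re}a_j\cdot\ell'(u_j)\,d^cu_j+\ell(u_j)\,\zeta_j\Big).
\]
By \eqref{eq:small} and the inequality $\sigma_s^\tau\ge\omega'$, we have $|\gamma|\le C$ in the metric of $\sigma_s^\tau$.

Define $V$ by $\iota_V\sigma_s^\tau=-\gamma$, so that $|V|\le C$, and let $g_\tau$ be the flow of $X=Z+V$. Then $g_\tau^*\sigma_s^\tau=\sigma_s^0$. Along a flow line, the derivative of $v_j^\tau$ is
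\[
2R^{-1}\eta'(u_j/R)\operatorname{Re}a_j+dv_j(V),
\]
which is bounded by $CR^{-1/2}$. This proves the estimate.

It remains to show that the symplectomorphism $g_1$ is Hamiltonian. Let $m_\tau$ be the Moser diffeomorphism of the linear path from $\sigma_s^0$ to $\sigma_s^\tau$, formed with the primitive $\nu^\tau-\nu^0$. Since $\nu^1=\nu^0$, this is a loop of diffeomorphisms, and the Moser isotopies contract it. Hence $m_\tau^{-1}g_\tau$ is a symplectic isotopy from the identity to $g_1$ that is homotopic to $g_\tau$ with fixed endpoints. Its flux is the class of $\int_0^1g_\tau^*(\iota_X\sigma_s^0)\,d\tau$. From the definition of $\gamma$,
\[
\iota_X\sigma_s^\tau=-\partial_\tau\nu^\tau-d\big(\nu^\tau(Z)\big).
\]
Modulo exact forms we thus have $\iota_X\sigma_s^0=(\partial_\tau+\mathcal L_X)(\nu^0-\nu^\tau)$, and the flux is represented by $g_\tau^*(\nu^0-\nu^\tau)\big|_{\tau=0}^{\tau=1}=0$. The endpoint of a symplectic isotopy with zero flux is Hamiltonian \cite[Section 10.2]{ms}.
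\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $s\in\Rad(E)$, and apply Proposition \ref{prop:tube} to $g=g_1$. We obtain points $p$ and $p'$ with $g_1(p')=p$. By \eqref{eq:small}, $|v_j^0(p')-v_j^0(p)|\le CR^{-1/2}$. Together with \eqref{eq:shift} and Proposition \ref{prop:monodromy}, this gives
\[
|v_{j+1}^0(p)-v_j^0(p)|\le CR^{-1/2}\qquad\text{for all }j\in\ZZ/N.
\]
One of the numbers $v_j^0(p)$ is less than $\frac12$, so for large $R$ all of them are less than $\frac23$. Using the same two estimates again, we find that $v_j^\tau(g_\tau(p'))<1$. Hence
\begin{equation}\label{eq:near}
u_j^\tau(g_\tau(p'))<-R\qquad\text{for all }j\text{ and }\tau.
\end{equation}

If $s(n+1-k)<1$, take $N=\max(k,n+1)$. A transverse tuple of more than $n$ sections has no common zero, so \eqref{eq:near} is impossible for large $R$. This proves the first assertion.

For the second we may assume that $k\le n$, and we take $N=n$. The common zero set $Y(f)$ of a transverse tuple consists of $\int_B\omega^n\ge2$ points. We claim that the path $f^\tau$ can be chosen so that the induced permutation of $Y(f^0)=Y(f^1)$ has no fixed point.

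The pairs $(f,y)$ with $y\in Y(f)$ form a finite covering of $\mathcal U$. This covering is a Zariski open subset of a vector bundle over $B$, so it is connected, and its monodromy group is transitive. A transitive group of permutations of a finite set with at least two points contains an element without fixed points. Choose a loop at $f^0$ that induces such an element. The transverse tuples in the orbit $GL_n(\CC)\cdot f^0$ form a connected set, which contains the cyclic shift of $f^0$ and on which $Y(f)$ is constant. Following the loop by a path to the shift within this set proves the claim.

Let $\delta$ be a quarter of the least $\omega'$-distance between distinct points of $Y(f^\tau)$, taken over all $\tau$. For large $R$, \eqref{eq:near} keeps $g_\tau(p')$ within $\omega'$-distance $\delta$ of $Y(f^\tau)$. By continuity it stays close to a single lift of the path $f^\tau$. So $p'$ and $p=g_1(p')$ lie within $\delta$ of two different points of $Y(f^0)$, and $\dist(p,p')\ge2\delta$. For large $R$ this contradicts Proposition \ref{prop:tube}.
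\end{proof}

\begin{thebibliography}{99}

\bibitem{af} P. Albers and U. Frauenfelder. Leaf-wise intersections and Rabinowitz Floer homology. \emph{J. Topol. Anal.} 2 (2010).

\bibitem{ak} P. Albers and J. Kang. Rabinowitz Floer homology of negative line bundles and Floer Gysin sequence. arXiv:2207.07179.

\bibitem{auroux} D. Auroux. Mirror symmetry and T-duality in the complement of an anticanonical divisor. \emph{J. G\"okova Geom. Topol.} 1 (2007).

\bibitem{bc} P. Biran and O. Cornea. Lagrangian topology and enumerative geometry. \emph{Geom. Topol.} 16 (2012).

\bibitem{bsv} M. S. Borman, N. Sheridan and U. Varolgunes. Quantum cohomology as a deformation of symplectic cohomology. \emph{J. Fixed Point Theory Appl.} 24 (2022).

\bibitem{cho} C.-H. Cho. Non-displaceable Lagrangian submanifolds and Floer cohomology with non-unitary line bundle. \emph{J. Geom. Phys.} 58 (2008).

\bibitem{co} C.-H. Cho and Y.-G. Oh. Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds. \emph{Asian J. Math.} 10 (2006).

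\bibitem{fooo} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono. Lagrangian Floer theory on compact toric manifolds II: bulk deformations. \emph{Selecta Math.} 17 (2011).

\bibitem{kang} J. Kang. Symplectic homology of displaceable Liouville domains and leafwise intersection points. \emph{Geom. Dedicata} 170 (2014).

\bibitem{karp} S. N. Karp. Moment curves and cyclic symmetry for positive Grassmannians. \emph{Bull. Lond. Math. Soc.} 51 (2019).

\bibitem{kim} Y. Kim. Disk potential functions for quadrics. arXiv:2107.05839.

\bibitem{mcduff} D. McDuff. Displacing Lagrangian toric fibers via probes. In \emph{Low-dimensional and symplectic topology}, Proc. Sympos. Pure Math. 82, Amer. Math. Soc., 2011.

\bibitem{ms} D. McDuff and D. Salamon. \emph{Introduction to symplectic topology}. Third edition, Oxford University Press, 2017.

\bibitem{mclean} M. McLean. Birational Calabi--Yau manifolds have the same small quantum products. \emph{Ann. of Math.} 191 (2020).

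\bibitem{moser} J. Moser. A fixed point theorem in symplectic geometry. \emph{Acta Math.} 141 (1978).

\bibitem{nnu} T. Nishinou, Y. Nohara and K. Ueda. Toric degenerations of Gelfand--Cetlin systems and potential functions. \emph{Adv. Math.} 224 (2010).

\bibitem{ritter} A. F. Ritter. Floer theory for negative line bundles via Gromov--Witten invariants. \emph{Adv. Math.} 262 (2014).

\bibitem{rs} A. F. Ritter and I. Smith. The monotone wrapped Fukaya category and the open-closed string map. \emph{Selecta Math.} 23 (2017).

\bibitem{sun} Y. Sun. Arithmetic spectral invariants on projective space. arXiv:2612.43327.

\bibitem{v} S. Venkatesh. Periodic leaf-wise intersection points from Lagrangians. arXiv:2105.10021.

\end{thebibliography}

\end{document}
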